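\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\nr}{\mathrm{nr}}\newcommand{\pp}{\mathrm{p}}
\newcommand{\CE}{\mathrm{CE}}\newcommand{\CS}{\mathrm{CS}}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}

\title[Degree three unramified cohomology for groups of order $p^6$]
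{Degree three unramified cohomology groups, Lie rings and Noether's problem for groups of order $p^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$, let $\bC(G)$ be the field of invariants of its regular representation. Hoshi, Kang and Yamasaki found $H^3_\nr(\bC(G),\bQ/\bZ)$ by computer for the groups of order $3^5$, $5^5$ and $7^5$. We prove the following results without a computer.
Theorem 1. Let $p\ge7$ be prime and let $G$ have order dividing $p^6$. Then $H^3_\nr(\bC(G),\bQ/\bZ)$ is $(\bZ/p\bZ)^2$ for $4$ explicit isoclinism families, $\bZ/p\bZ$ for $15$ families, and zero for the other $24$.
Theorem 2. If $G$ is any finite $p$-group of class $c$, with $p$ odd and $p\ge 2c-1$, then $H^3_\nr(\bC(G),\bQ/\bZ)$ is given by an explicit formula in the Lie ring of $G$.
Theorem 3. For every $p\ge5$ the formula fails for a group of class $c$ with $p=2c-3$.
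\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $G$ be a finite group, acting on $\bC(x_g:g\in G)$ through the regular representation, and let $\bC(G)$ be the fixed field. Noether's problem over $\bC$ is the question whether $\bC(G)$ is purely transcendental over $\bC$. The first negative answers, due to Saltman \cite{Sa} and Bogomolov \cite{Bo}, use the unramified Brauer group. This is the case $i=2$ of the groups
\[
H^i_\nr(\bC(G)):=H^i_\nr(\bC(G)/\bC,\bQ/\bZ)
\]
of Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. For $i>0$ they vanish when $\bC(G)$ is rational, or just retract rational. Peyre \cite{Pe} expressed the case $i=3$ through the cohomology of $G$ and its subgroups (Theorem \ref{tPe}).

We recall what is known for $p$-groups of small order. Only one group in each isoclinism family has to be considered.

\begin{theorem}[{Bogomolov and B\"ohning \cite[Theorem 6]{BB}}]\label{tBB}
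Isoclinic finite groups have stably isomorphic fields $\bC(G)$, and hence isomorphic groups $H^i_\nr(\bC(G))$.
\end{theorem}

For $p\ge7$ the groups of order dividing $p^6$ form $43$ isoclinism families $\Phi_1,\dots,\Phi_{43}$ (see \cite{Ja}, \cite{NOV}). The groups of order $p^5$ lie in $\Phi_1,\dots,\Phi_{10}$.

\begin{theorem}[Hoshi, Kang and Kunyavskii \cite{HKK}, Chen and Ma \cite{CM}, Hatui \cite{Ha}]\label{tB0}
Let $p\ge7$ and let $G\in\Phi_i$ have order dividing $p^6$. Then $H^2_\nr(\bC(G))\ne0$ exactly when $i=10,18,20,21,36,38,39$.
\end{theorem}

\begin{theorem}[{Hoshi, Kang and Yamasaki \cite[Theorems 1.14 and 1.15]{HKY}}]\label{tHKY}
Let $G\in\Phi_i$ have order $p^5$ with $p\in\{3,5,7\}$. Then $H^3_\nr(\bC(G))\simeq\bZ/p\bZ$ if $i=7$, or if $p\ne3$ and $i=6,10$. Otherwise it is zero.
\end{theorem}

Theorem \ref{tHKY} was proved by machine computation, one prime at a time. Our main result treats the next order, for all primes $p\geq 7$.

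\begin{theorem}\label{tA}
Let $p\ge7$ be prime and let $G\in\Phi_i$ have order dividing $p^6$. Then
\[
H^3_\nr(\bC(G))\simeq
\begin{cases}
(\bZ/p\bZ)^2 & i=15,18,21,38,\\
\bZ/p\bZ & i=6,7,10,11,13,20,23,24,27,30,33,36,39,40,41,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

Thus $\bC(G)$ is not retract rational for $19$ families, and $12$ of them have trivial unramified Brauer group. By \cite{CTV}, these $19$ families are exactly those for which the integral Hodge conjecture in codimension two fails on a smooth projective model of $\bC(G)$.

The proof uses a formula valid for $p$-groups of any order. A $p$-group of class less than $p$ is $\exp\fg$ for a finite Lie ring $\fg$, by the Lazard correspondence \cite{La}. In Definition \ref{dH} we attach to $\fg$ a finite abelian group $\cH(\fg)$ by linear algebra.

\begin{theorem}\label{tB}
Let $p$ be odd and let $G=\exp\fg$ be a finite $p$-group of class $c$ with $p\ge2c-1$. Then $H^3_\nr(\bC(G))\simeq\cH(\fg)$.
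\end{theorem}

Suppose for example that $G$ has exponent $p$. Let $U(\fg)$ consist of the classes of closed $3$-forms on $\fg$ whose contraction with each $x\in\fg$ is exact on the centralizer of $x$. Then the theorem gives an exact sequence
\[
0\to U(\fg)/\langle f\wedge df: f\in\fg^\vee,\ df\wedge df=0\rangle\to H^3_\nr(\bC(G))\to (S^2\fg^\vee)^\fg/S^2(\fg^{\rm ab})^\vee .
\]
The range in Theorem \ref{tB} is optimal.

\begin{theorem}\label{tC}
For every prime $p\ge5$ there is a group $G=\exp\fg$ of exponent $p$ and class $(p+3)/2$ with $|H^3_\nr(\bC(G))|<|\cH(\fg)|$.
\end{theorem}

For $p=3$ and $p=5$, Theorem \ref{tB} covers class at most $2$ and $3$ respectively, and we do not treat the other groups of order $3^6$ and $5^6$. We also do not decide whether $\bC(G)$ is rational in the vanishing cases of Theorem \ref{tA}.

The Lazard correspondence is known to preserve Schur multipliers \cite{EHZ}, some other low degree cohomology groups \cite{GG} and Bogomolov multipliers \cite{APN}, under bounds on the class. To compare cochains we adapt the classical method of van Est; see \cite{HKN} for an integral $p$-adic version and \cite{AC} for a version with Weil algebras. The main point here is that the comparison respects the residues and the corestrictions in Peyre's formula (Lemmas \ref{lres} and \ref{lcor}). On the Lie side, corestriction is multiplication by the index, and the negligible classes are Chern--Simons forms.

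\medskip
Terminology and notations. The prime $p$ is odd. A Lie ring is a Lie $\bZ_p$-algebra which is finitely generated as a module. We put $M^*=\Hom(M,\bZ_p)$ and $M^\vee=\Hom(M,\bQ_p/\bZ_p)$. We write $H^n(G)$ for continuous cohomology with coefficients in $\bZ_p$, so that $H^4(G)=H^3(G,\bQ/\bZ)$ for a finite $p$-group. Groups $G,H$ have Lie rings $\fg,\fh$ with the same underlying sets. Signs which depend only on cohomological degrees are ignored.

\section{Preliminaries: unramified classes of groups and Lie rings}\label{s2}

If $g\in G$ centralizes $H\le G$, let $m:\bZ_p\times H\to G$ be the map $(n,h)\mapsto g^nh$. The \emph{residue} $\partial_{H,g}:H^n(G)\to H^{n-1}(H)$ is defined by
\begin{equation}\label{eres}
m^*\xi=1\times\xi|_H+e\times\partial_{H,g}\xi ,
\end{equation}
where $e$ is the standard generator of $H^1(\bZ_p)$. For finite $G$, let $H^4_\nr(G)$ be the common kernel of all residues on $H^4(G)$. Its elements are called \emph{unramified}. Let $D(G)\subset H^4(G)$ be spanned by the products of two classes of degree two, and put $H^4_\pp(G)=\sum_{H\le G}\cores D(H)$.

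\begin{theorem}[{Peyre \cite[Theorem 1]{Pe}, see also \cite[Theorem 2.14]{HKY}}]\label{tPe}
For a finite $p$-group $G$ with $p$ odd, $H^4_\pp(G)\subset H^4_\nr(G)$ and $H^3_\nr(\bC(G))\simeq H^4_\nr(G)/H^4_\pp(G)$.
\end{theorem}

\begin{definition}
A \emph{presentation} of a Lie ring $\fg$ is a surjection $L\to\fg$ from a torsion-free Lie ring. Let $R$ be its kernel. The \emph{Weil complex} is
\[
W=W(L,R)=\textstyle\bigwedge L^*\otimes S(R^*),\qquad \deg L^*=1,\quad \deg R^*=2,
\]
with differential $d=\delta+d_0$. Here $\delta$ is the derivation extending the restriction $L^*\to R^*$, and $d_0$ is the Chevalley--Eilenberg differential of $L$ with coefficients in $S(R^*)$. We put $H^n(\fg)=H^n(W)$.
\end{definition}

Every nilpotent $\fg$ has a presentation. The complex $(W,\delta)$ is the sum of the Koszul complexes
\begin{equation}\label{eK}
\textstyle\bigwedge^kL^*\to\bigwedge^{k-1}L^*\otimes R^*\to\dots\to S^kR^* .
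\end{equation}
Their cohomology is not affected by acyclic summands of $L^*\to R^*$. So a map between two presentations of $\fg$ induces an isomorphism on $H^n(W)$. A homomorphism $\fg'\to\fg$ lifts to the presentation $L'\times_\fg L$ of $\fg'$. Two lifts agree in cohomology, because the two projections of $L\times_\fg L$ have a common section. Hence $H^n(\fg)$ is a functor.

Let $H^n_\CE(\fg)$ be the cohomology of the Chevalley--Eilenberg complex $(\bigwedge^\bullet\fg)^\vee$. Lifting a cocycle to $\psi\in\bigwedge^nL^*\otimes\bQ_p$ and taking $d\psi$ gives a natural map $H^n_\CE(\fg)\to H^{n+1}(\fg)$.

\begin{lemma}\label{lW}
If $\fg$ is finite, then $H^2(\fg)=(\fg^{\rm ab})^\vee$ and $H^3(\fg)=H^2_\CE(\fg)$, and there is an exact sequence
\[
0\to H^3_\CE(\fg)\to H^4(\fg)\xrightarrow{\ \sigma\ }(S^2\fg^\vee)^\fg .
\]
\end{lemma}

\begin{proof}
For $k>0$ the complex \eqref{eK} is rationally exact. Its cohomology is $0$ at the first term and $(\bigwedge^k\fg)^\vee$ at the second. For $k=2$ it is $S^2(R^*/L^*)=S^2\fg^\vee$ at the third. The spectral sequence of the filtration by $k$ gives the assertions, with $\sigma$ taking the component in $S^2R^*$. That component is invariant modulo $L^*R^*$ by the cocycle condition.
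\end{proof}

\begin{definition}\label{dH}
Let $\fg$ be finite and nilpotent. Define the residues $\partial_{\fh,x}$ and the subgroups $H^4_\nr(\fg)$ and $D(\fg)$ exactly as for groups. Let $\fh\subset\fg$ be a subring of index $n$, with preimage $L'\subset L$. Multiplication by $n$ maps $W(L',R)$ into $W(L,R)$, and we call the induced map $\cores:H^4(\fh)\to H^4(\fg)$. Put
\[
H^4_\pp(\fg)=\sum_{\fh}\cores D(\fh),\qquad
\cH(\fg)={\rm Image}\{H^4_\nr(\fg)\to H^4(\fg)/H^4_\pp(\fg)\}.
\]
\end{definition}

On $H^3_\CE(\fg)$ the residue is the contraction with $x$, restricted to $\fh$. The residues kill $D(\fg)$, since $H^1(\fh)=0$.

The group $H^4_\pp(\fg)$ is spanned by the classes $\ch(\fh,f)=n(d\tilde f)^2$. Here $n=[\fg:\fh]$, the element $f\in\fg^\vee$ kills $[\fh,\fh]$, and $\tilde f:L\to\bQ_p$ is a linear lift of $f$. We have
\begin{equation}\label{ech}
\sigma(\ch(\fh,f))=nf^2,\qquad\text{and}\qquad
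\ch(\fh,f)=[n\tilde f\wedge d_0\tilde f]\in H^3_\CE(\fg)\ \text{ if }nf=0 .
\end{equation}
The second formula holds because $n\tilde f\cdot\delta\tilde f\in W$ when $nf=0$.

\begin{lemma}\label{lCS}
Let $\fg$ be nilpotent with $p\fg=0$, and identify $\bF_p$ with $\frac1p\bZ_p/\bZ_p$. Let $\CS(\fg)\subset H^3_\CE(\fg)$ be spanned by the forms $f\wedge df$ with $df\wedge df=0$. Then $H^4_\pp(\fg)=D(\fg)\oplus\CS(\fg)$, and there is an exact sequence
\[
0\to U(\fg)/\CS(\fg)\to\cH(\fg)\to (S^2\fg^\vee)^\fg/S^2(\fg^{\rm ab})^\vee .
\]
\end{lemma}

\begin{proof}
By \eqref{ech}, $\ch(\fh,f)$ is $f\wedge df$ if $n=p$, and zero if $n\ge p^2$. If $df$ vanishes on a hyperplane, then $df\wedge df=0$. Conversely, if $df$ has rank two, it vanishes on any maximal subalgebra containing its radical. On the centralizer of $x$, the contraction of $f\wedge df$ is $f(x)df$, so $\CS(\fg)\subset U(\fg)$. Finally, $\sigma$ maps $D(\fg)$ isomorphically onto $S^2(\fg^{\rm ab})^\vee$.
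\end{proof}

For finite $\fg$ we have $H^4(\fg)=H^3(W\otimes\bQ_p/\bZ_p)$. So a class $\phi$ has a \emph{value} $\phi(x,y,z)\in\bQ_p/\bZ_p$ on each commuting triple, obtained by pulling back along $\bZ_p^3\to\fg$. This function is alternating and trilinear on abelian subrings. It equals $\partial_{\fh,x}\phi$ evaluated on $y\wedge z$, so it vanishes if $\phi$ is unramified.

\begin{lemma}\label{lkappa}
Let $\fg=L/R$ be finite. Let $\kappa$ be an invariant symmetric bilinear form on $L\otimes\bQ_p$ which is integral on $R$, regarded as a cocycle in $S^2R^*$.

{\rm (1)} Suppose that every $x\in\fg$ has a lift whose centralizer in $L$ maps onto the centralizer of $x$. Then $[\kappa]$ is unramified.

{\rm (2)} If $x,y,z\in L$ commute modulo $R$, then $[\kappa](x,y,z)=2\kappa([x,y],z)$.
\end{lemma}

\begin{proof}
(1) Let $L'$ be the centralizer of the lift. Then $m$ lifts to $\bZ_p\times L'\to L$, and $m^*\kappa\in S^2(L'\cap R)^*$ does not involve $e$.

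(2) Let $\theta\in L^*\otimes L$ be the identity and $F=\delta\theta$, so that $d\theta=F-\frac12[\theta,\theta]$. The Chern--Simons identity reads
\[
\kappa(F,F)=d\bigl(\kappa(\theta,F)-\tfrac16\kappa(\theta,[\theta,\theta])\bigr).
\]
Present $\bZ_p^3$ by $L''=\bZ_p^3\times_\fg L$, and let $\theta_0:\bZ_p^3\to L''$ be the linear section given by $x,y,z$. The substitution $\theta\mapsto\theta_0$, $F\mapsto\frac12[\theta_0,\theta_0]$ is a cochain map $W(L'',R)\to W(\bZ_p^3,0)$, left inverse to the natural quasi-isomorphism. It sends the primitive above to $\frac13\kappa(\theta_0,[\theta_0,\theta_0])$, whose value is $2\kappa([x,y],z)$.
\end{proof}

\section{Comparison of residues and corestrictions}\label{s3}

Fix $c<p$. A \emph{filtration} of a Lie ring is a chain $\fg=\fg_1\supset\dots\supset\fg_{c+1}=0$ with $[\fg_i,\fg_j]\subset\fg_{i+j}$. It also filters $G=\exp\fg$. In this section a presentation $L$ is filtered, $\gr L$ is torsion-free, and each $L_i\to\fg_i$ is onto. A free Lie ring on weighted generators, truncated above weight $c$, gives one.

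A linear form on $L$ (resp.\ $R$) has \emph{weight} at most $k$ if it kills $L_{k+1}$ (resp.\ $R\cap L_{k+1}$). Weights add in products. This defines increasing subcomplexes $W_k\subset W$, and $H^n(W_k/W_{k-1})$ is the weight $k$ part $H^n(\gr\fg)_k$.

Let $N=\exp L$ and let $V(N)$ be the $\bQ_p$-algebra of polynomial functions on $L$, filtered by weight. It contains two lattices:
\[
P(N)=\{F:F(N)\subset\bZ_p\},\qquad A(N)=\{F:(uF)(1)\in\bZ_p\text{ for all }u\in\mathcal U(L)\}.
\]
Here the enveloping algebra $\mathcal U(L)$ acts by left invariant differential operators. Both lattices are preserved by pull-back along homomorphisms and along the multiplication of $N$.

Let $L^{[j]}$ be the $(j+1)$-fold fiber product of $L$ over $\fg$, and $N^{[j]}=\exp L^{[j]}$. The spaces $V((N^{[j]})^n)$ form a double complex, with the \v Cech differential in $j$ and the bar differential in $n$. Let $V=V(G)$ be the total complex. Define the subcomplexes $P=P(G)$ and $A=A(G)$ in the same way.

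\begin{lemma}\label{lcomp}
{\rm (1)} There is a natural filtered quasi-isomorphism $A\to W$.

{\rm (2)} If $0\le w-v\le p-1$, then $P_w/P_v=A_w/A_v$ inside $V_w/V_v$.

{\rm (3)} $H^n(P)=H^n(G)$.
\end{lemma}

\begin{proof}
(1) The antisymmetrization $\bigwedge^nL^{[j]}\to\mathcal U(L^{[j]})^{\otimes n}$ is dual to a map $A\to{\rm Tot}\bigwedge(L^{[\bullet]})^*$. On graded pieces it is a quasi-isomorphism by \cite[XIII.7]{CE}, applied to $\gr L^{[j]}$.

The normalization of $L^{[\bullet]}$ is the differential graded Lie algebra $R\to L$. So the shuffle product gives a chain map $\bigwedge L\otimes\Gamma(R)\to{\rm Tot}\bigwedge L^{[\bullet]}$, where $\Gamma$ denotes divided powers. Its source is dual to $W$. To see that it is a filtered quasi-isomorphism, pass to $\gr L$, and filter by exterior degree and by the number of factors from the constant submodule $L$. What remains is the d\'ecalage quasi-isomorphism $\Gamma^kR[k]\to\bigwedge^kK(R,1)$ of \cite[I.4.3]{Il}, where $K(R,1)=L^{[\bullet]}/L$. Now dualize and compose.

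(2) Take a basis $x_i$ of $L$ adapted to the filtration, and write elements of $N$ as $\prod\exp(t_ix_i)$. The weight is the weighted degree in the $t_i$. The lattice $P(N)$ has basis $\prod\binom{t_i}{a_i}$. By Poincar\'e--Birkhoff--Witt, $A(N)$ has basis $\prod t_i^{a_i}/a_i!$.

The coefficient of $t^k/k!$ in $\binom tn$ is the coefficient of $T^n$ in $\log(1+T)^k$. The coefficient of $\binom tk$ in $t^n/n!$ is that of $T^n$ in $(e^T-1)^k$. Both are $p$-integral when $n-k\le p-2$. Hence $P_w+V_v=A_w+V_v$, for $N$ and likewise for each $(N^{[j]})^n$.

(3) By Mahler's theorem, the $p$-adic completion of $P$ is the total complex of continuous cochains of $N^{[\bullet]}$. It computes $H^n(G)$, since $N\to G$ has a continuous section. By (1) and (2), $H^n(P_k/P_{k-1})=H^n(\gr\fg)_k$. So $P$ is a complex of free modules with finitely generated cohomology, and completion does not change its cohomology.
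\end{proof}

As in Section \ref{s2}, all these cohomology groups are independent of the presentation and functorial for filtered homomorphisms.

\begin{definition}
Let $0\le w-v\le p-1$. Classes $\xi\in H^n(P_w)$ and $\phi\in H^n(W_w)$ \emph{match in $(v,w]$} if they have the same image in $H^n(P_w/P_v)=H^n(W_w/W_v)$. The image of $\xi$ or $\phi$ in $H^n(\gr\fg)_w$ is its \emph{leading term}.
\end{definition}

Below, $C$ stands for $P$ or $W$. Since $W_k$ vanishes in degrees above $2k$, we have $H^n(C_k)=0$ for $n>2k$.

Let $g\in G_k$ centralize $H$, where $H$ is filtered so that $H_i\subset G_i$. Give $\bZ_p$ weight $k$. Then $m$ is filtered. Cross product with the linear function $e$ preserves $P$ and $A$, and becomes $e\wedge$ in $W$. So \eqref{eres} defines residues on all the filtered subquotients, lowering weights by $k$. Classes which match in $(v,w]$ have residues which match in $(v-k,w-k]$.

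\begin{lemma}\label{lwt}
Let $G$ be finite and filtered by its lower central series.

{\rm (1)} $H^3(C_w)\to H^3(C)$ is injective for all $w$, and $H^4(C_w)\to H^4(C)$ is injective for $w\ge c+1$.

{\rm (2)} The image of $H^4(C_2)$ in $H^4(C)$ is $D(G)$, resp.\ $D(\fg)$.

{\rm (3)} Every unramified class in $H^4(C)$ comes from $H^4(C_{2c})$.
\end{lemma}

\begin{proof}
We claim that every chain in $\bigwedge^n\gr\fg$ of weight $k>(n-1)c+1$ is a boundary. For $n=1$ this holds because $\gr\fg$ is generated in weight one. In general, consider $u\wedge z$ with $z\in\gr_j\fg$. By induction on $n$, the chain $u$ is the boundary of some $u'$. The boundary of $u'\wedge z$ is $u\wedge z$ plus terms whose last factor has weight greater than $j$. Descending induction on $j$ proves the claim. For $n=3$ and $k=2c+1$, the same argument shows that every chain is, up to boundaries, a sum of terms $u\wedge z$ with $z\in\gr_c\fg$.

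By Lemma \ref{lW}, the groups $H^2(\gr\fg)$, $H^3(\gr\fg)$ and $H^4(\gr\fg)$ therefore have weights at most $1$, $c+1$ and $2c+1$. This gives (1).

Next, $H^4(C_2)=H^4(\gr\fg)_2=S^2(\fg^{\rm ab})^\vee$ is spanned by pull-backs from cyclic quotients. For a cyclic group, $H^4(C_2)=H^4(C)$ is generated by a square. This gives (2).

An unramified class comes from $H^4(C_{2c+1})$, and its leading term is represented by a $3$-form $\psi$ on $\gr\fg$. By (1), its residue at $z\in\fg_c$ vanishes in $H^3(C_{c+1})$. So the contraction of $\psi$ with $z$ is exact of weight $c+1$, hence zero. By the first paragraph $\psi=0$. This gives (3).
\end{proof}

\begin{lemma}\label{lres}
Let $G$ be finite, let $\xi\in H^4(P_w)$ and $\phi\in H^4(W_w)$ match in $(v,w]$, and let $g\in G_k$ with $k\ge v-1$. Then $\partial_{H,g}\xi=0$ in $H^3(H)$ if and only if $\partial_{\fh,g}\phi=0$ in $H^3(\fh)$.
\end{lemma}

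\begin{proof}
Filter $H$ by its lower central series. For $H$, the group $H^3(C_{w-k})$ injects into $H^3(C)$ by Lemma \ref{lwt}. It also injects into $H^3(C_{w-k}/C_{v-k})$, because $v-k\le1$.
\end{proof}

\begin{lemma}\label{lcor}
Let $G$ be finite and filtered by its lower central series. Let $H$ have index $p$ and carry the induced filtration. Suppose that $\eta\in H^4(P_w(H))$ matches $\phi$ in $(v,w]$, with $v\ge2$. Then $\cores\eta\in H^4(G)$ comes from a class in $H^4(P_w(G))$ which matches $\cores\phi$ in $(v,w]$.
\end{lemma}

\begin{proof}
Step 1. Put $\hat G=G\times_{G/H}\bZ_p$, with projections $\pi:\hat G\to G$ and $a:\hat G\to\bZ_p$. Then $\ker a=H$, and $\ker\pi$ is generated by the central element $z=(1,p)$. Set $\hat G_i=G_i$ for $i\ge2$, and use the presentation $\hat L=L\times_{\fg/\fh}\bZ_p$, whose kernel is $R$. Put $L'=\ker(a|\hat L)$.

Let $\tilde V,\tilde P,\tilde A,\tilde W$ be the complexes of $\hat G$ with coefficients in polynomials in a variable $\tau$ of weight one, on which $g$ acts by $\tau\mapsto\tau+a(g)$. We use the lattice spanned by the $\binom\tau n$ for $\tilde P$, and by the $\tau^n/n!$ for $\tilde A$ and $\tilde W$. Lemma \ref{lcomp}(1),(2) extends to these complexes, by induction on the degree in $\tau$ for (1).

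Let $\nabla=d/d\tau$ and choose $s\in\hat L$ with $a(s)=1$. Then $\tilde W_k$ is the shifted cone of
\[
\nabla+s:\bigl(W(L',R)\otimes A(\bZ_p)\bigr)_k\to\bigl(W(L',R)\otimes A(\bZ_p)\bigr)_{k-1}.
\]
This map is onto, with kernel $e^{-\tau s}W(L',R)_k$. Hence restricting to $H$ and setting $\tau=0$ is a filtered quasi-isomorphism for $\tilde W$, and so for $\tilde A$ and $\tilde P$.

Let $T=e^\nabla$ be translation by $1$. The exact sequences
\[
0\to P_{w+1}(\hat G)\to\tilde P_{w+1}\xrightarrow{T-1}\tilde P_w\to0,\qquad
0\to A_{w+1}(\hat G)\to\tilde A_{w+1}\xrightarrow{\nabla}\tilde A_w\to0
\]
give connecting maps $b$ from degree $4$ classes of $H$ to degree $5$ classes of $\hat G$. Divide by the same sequences with $v$ in place of $w$. The resulting sequences have the same terms. On them $\nabla^p$ vanishes, as $w+1-p\le v$. So $T-1=\nabla u$, where $u=\sum_{j=0}^{p-2}\nabla^j/(j+1)!$. Since $u$ is an automorphism of the middle term which fixes the first term, $b\eta$ matches $b\phi$. Therefore $\zeta=\partial_{\hat G,z}b\eta\in H^4(P_w(\hat G))$ matches $\partial_{\hat\fg,z}b\phi$ in $(v,w]$.

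Step 2. We identify these two classes. Regard $\phi$ as a cocycle in $W(L,R)\otimes\bQ_p$. The description of $\tilde W$ gives $b\phi=a\wedge\pi^*\phi$. Contracting with $z$ gives $p\,\pi^*\phi=\pi^*\cores\phi$.

On the group side put $\hat H=\pi^{-1}H=\bZ_pz\times H$. Writing $\mathcal C$ for continuous $\bZ_p$-valued functions, consider
\[
0\to\mathcal C(\bZ/p\bZ)\to\mathcal C(\bZ_p)\xrightarrow{T^p-1}\mathcal C(\bZ_p)\to0 .
\]
This is coinduced from the sequence for $\hat H$ whose connecting map is $\eta\mapsto e\times\eta$. It maps to the sequence defined by $T-1$, through $1+T+\dots+T^{p-1}$ on the first two terms and the identity on the third. Hence $b\eta=\cores_{\hat H}^{\hat G}(e\times\eta)$. The residue at the central element $z\in\hat H$ commutes with corestriction. So $\zeta$ maps to $\pi^*\cores\eta$ in $H^4(\hat G)$.

Step 3. Let $K$ be the filtered cone of $\pi^*:P(G)\to P(\hat G)$. Contraction with $z$ identifies $W(\hat L,R)/W(L,R)$ with $W(L,R)$, shifted by one in degree and weight. Thus
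\[
H^3(K_k/K_{k-1})=H^2(\gr\fg)_{k-1}=0\qquad(k\ge3).
\]
It follows that $H^4(K_w)\to H^4(K)$ is injective, so $\zeta=\pi^*\xi$ with $\xi\in H^4(P_w(G))$. It also follows that $\pi^*$ is injective on $H^4(P_w/P_v)$, so $\xi$ matches $\cores\phi$. Finally, $H^3(K_2)\to H^3(K)$ is onto, so the kernel of $\pi^*$ on $H^4(G)$ comes from $H^4(P_2)$. After a correction of weight two, $\xi$ maps to $\cores\eta$.
\end{proof}

\section{Proof of Theorem \ref{tB} and Theorem \ref{tC}}\label{s4}

\begin{proof}[Proof of Theorem \ref{tB}]
Fix $c\ge2$ with $2c\le p+1$, and consider all finite $p$-groups of class at most $c$. Matching refers to $(2,2c]$. As $H^5(C_2)=0$, every class in $H^4(P_{2c})$ matches some class in $H^4(W_{2c})$ and conversely, for any filtration. For the lower central series, Lemma \ref{lwt} shows that these groups embed in $H^4(G)$ and $H^4(\fg)$, and that matching defines a natural isomorphism
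\[
\Theta_G:H^4(P_{2c})/D(G)\xrightarrow{\ \sim\ }H^4(W_{2c})/D(\fg).
\]
By Lemmas \ref{lwt}(3) and \ref{lres}, it identifies $H^4_\nr(G)/D(G)$ with $H^4_\nr(\fg)/D(\fg)$. By Theorem \ref{tPe}, it remains to show that $H^4_\pp(G)$ corresponds to $H^4_\pp(\fg)$. We use induction on $|G|$.

Let $H$ be a maximal subgroup, with the induced filtration. Every element of $H^4_\pp(\fh)$ comes from $H^4(W_{2c})$, because $d\tilde f$ has weight at most $c$. Every element of $D(H)$ comes from $H^4(P_{2c})$, because $H^2(\gr\fh)$ has weights at most $c$ and weights add under cup product. The identity of $H$ is a filtered map from the lower central series to the induced filtration. So the images of matching classes correspond under $\Theta_H$.

By the induction hypothesis, every element of $H^4_\pp(H)$, and every element of $H^4_\pp(\fh)$, thus comes from a matching pair whose images lie in $H^4_\pp(H)$ and $H^4_\pp(\fh)$. By Lemma \ref{lcor}, $\cores H^4_\pp(H)$ corresponds to $\cores H^4_\pp(\fh)$ under $\Theta_G$. This completes the induction, since $H^4_\pp(G)=D(G)+\sum_H\cores H^4_\pp(H)$, and likewise for $\fg$.
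\end{proof}

The proof also shows that $H^4_\pp(\fg)\subset H^4_\nr(\fg)$ in this range.

\begin{proof}[Proof of Theorem \ref{tC}]
Let $q=p^2$, $c=(p+3)/2<p$ and $M=\bF_q[t]/(t^c)$. Let $\fg=M\rtimes\bF_qs$ with $[s,y]=ty$, regarded as an algebra over $\bF_p$. It is graded, with $s$ of weight $1$ and $t^j$ of weight $j+1$, and this grading gives the lower central series. The center is $\fz=\bF_qt^{c-1}$. A non-zero exact $2$-form is the trace of an $\bF_q$-bilinear form, so it has rank at least $4$. Hence $H^4_\pp(\fg)=D(\fg)=H^4(\fg)_2$.

Step 1. We show that the leading term $\psi$ of a class $\xi\in H^4(P_k)$ with unramified image is unramified. Let $\fh$ be a graded subalgebra with the induced filtration. Then $|H^2(\gr\fh)|=|H^2(H)|$, so no differential of the weight spectral sequence leaves degree two. Thus $H^3(P_j(H))\to H^3(H)$ is injective for all $j$. It follows that $\partial_{\fg,z}\psi=0$ for $z\in\fz$, and $\partial_{M,y}\psi=0$ for homogeneous $y\in M$.

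The centralizer of a non-central element $x$ is $M$ or $\bF_qx+\fz$, and both are abelian. The values of $\psi$ vanish on $M$ by trilinearity. They vanish on $\bF_qx+\fz$ because $\fz$ has codimension two there. So $\psi$ is unramified.

Consequently $|H^3_\nr(\bC(G))|\le|H^4_\nr(G)/D(G)|\le|\cH(\fg)|$. The last inequality is strict if some homogeneous unramified class of weight at least $3$ is not a leading term.

Step 2. Let $f:\fg\to\bF_q$ be the coefficient of $t^{c-1}$ and put $\phi=\Tr(f\wedge df)$. This is a closed form of weight $2c$. It is unramified by the contraction computed in Lemma \ref{lCS}. Suppose that it is the leading term of $\xi\in H^4(P_{2c})$. The group $\bF_p^\times$ acts through the grading, and the weights $5,\dots,2c$ are distinct modulo $p-1$. After projecting to an eigenspace, we may assume that $\xi$ matches $\phi$ in $(4,2c]$.

Give the abelian group $\bF_q$ weight $c$. On both sides, its $H^4$ consists of the quadratic forms over $\bF_p$ and is concentrated in weight $2c$. Let $B\ne0$ be the group class which matches the Lie class $\Tr(y^2)$, and let $\eta=f^*B\in H^4(P_{2c}(M))$.

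For $\mu\in\bF_q^\times$ put $\fg_\mu=M\rtimes\bF_p\mu s$. By \eqref{ech}, the corestriction of $\Tr(f^2)$ from $M$ to $\fg_\mu$ is $\phi|_{\fg_\mu}$. By Lemma \ref{lcor}, $\xi|_{G_\mu}-\cores\eta$ therefore comes from a class $\zeta\in H^4(P_4(G_\mu))$.

Let $Y$ be the cyclic subgroup generated by $y=y_0t$, with $y_0\in\bF_q^\times$. Its $H^4$ is concentrated in weight $4$. The class $\zeta$ matches a Lie class in $(2,4]$. Every invariant form $\kappa$ on $\fg_\mu$ satisfies
\[
\kappa(y,y)=\kappa([\mu s,y_0/\mu],y)=\kappa(\mu s,[y_0/\mu,y])=0 .
\]
So $\zeta|_Y=0$ by Lemma \ref{lW}. Since $2(c-2)=p-1$, the double coset formula gives
\[
\xi|_Y=\sum_{i\in\bF_p}B\Bigl(\frac{(i\mu)^{c-2}y_0}{(c-2)!}\Bigr)=-\frac{B(\mu^{(p-1)/2}y_0)}{(c-2)!^2}.
\]
The left side does not depend on $\mu$. So $B$ is invariant under the subgroup of order $2(p+1)$ of $\bF_q^\times$. Writing $B(y)=\Tr(\alpha y^2)+\beta y^{p+1}$, we get $\alpha=\beta=0$, a contradiction.
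\end{proof}

\section{Proof of Theorem \ref{tA}}\label{s5}

Let $p\ge7$ and let $\nu$ be a non-square modulo $p$. By Theorem \ref{tBB} we need one group from each family. For $i=1,2,3,4,8,9,14,16,25,26,35$, the family $\Phi_i$ contains a group having an abelian normal subgroup with cyclic quotient. For such groups $\bC(G)$ is retract rational by Kang's theorem \cite{Ka}, so $H^3_\nr(\bC(G))=0$.

For the other families we use Lie rings obtained from the presentations in \cite{Ja}. They are $\bF_p$-algebras except for $i=28,29,34,42,43$. A pair of families treated together corresponds to the two values $\mu=1,\nu$ of a parameter. Steps 1--4 compute $\cH(\fg)$. By Theorem \ref{tB} this proves Theorem \ref{tA}, except for class $5$ when $p=7$, which is Step 5.

For an $\bF_p$-algebra we take a basis $x_i$ with dual basis $e_i$ and list the forms $de_i$. We always have $de_1=de_2=0$. We write $ijk$ for $e_i\wedge e_j\wedge e_k$, and numerical coefficients are followed by a dot. The algebras are given in Tables 1 and 2.

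\medskip
Step 1. \emph{A test for unramified forms.} Let $\dim\fg\le6$. A closed $3$-form is unramified if and only if its contractions with central elements are exact and it vanishes on commuting triples.

Indeed, let $\fh$ be the centralizer of a non-central element. Then $\dim\fh\le5$, and the center $\fz$ of $\fh$ has dimension at least $2$. So every element of $\bigwedge^2(\fh/\fz)$ is decomposable. Hence every $2$-cycle of $\fh$ is a sum of terms $y\wedge z$ with $[y,z]=0$, which proves the test. Note that any combination of the forms $e_i\wedge de_j$ vanishes on commuting triples.

\medskip
Step 2. \emph{The group $U(\fg)/\CS(\fg)$.} In Table 1, $\fq_i$ is the $5$-dimensional algebra in $\Phi_i$. The third column spans the exact $3$-forms. The fourth completes it to a basis of the forms representing $\CS(\fq)$, and the fifth to a basis of the closed $3$-forms. The last column gives $d$ on a complement. All entries follow from the Leibniz rule.

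\begin{center}\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|c|c|c|c|c}
 & $de_3,de_4,de_5$ & exact & $\CS$ & $H^3_\CE/\CS$ & differentials\\\hline
$\fq_2$ & $0,0,12$ & $123,124$ & $125$ & $134,135,145,234,235,245$ & $d345=1234$\\
$\fq_3$ & $0,12,14$ & $123,124,125,134$ & $145$ & $135,234,245$ & $d235=1234,\ d345=-1235$\\
$\fq_4$ & $0,12,13$ & $123,125-134$ & $124,134,135$ & $145,234,235$ & $d245=-1234,\ d345=-1235$\\
$\fq_5$ & $0,0,12+34$ & $123,124,134,234$ & & $135,145,235,245,125-345$ & $d345=1234$\\
$\fq_6$ & $12,13,23$ & $123,124,125,135-234$ & $134,234,235$ & & $d145=1234$ and $(*)$\\
$\fq_7$ & $0,12,14+23$ & $123,124,134,125-234$ & & $135,234,245,145-235$ & $d235=1234,\ d345=-1235$\\
$\fq_9$ & $12,13,14$ & $123,124,135,125+134$ & $134,145$ & $234$ & $d235=1234$ and $(*)$\\
$\fq_{10}$ & $12,13,14+23$ & $123,124,135-234,125+134$ & $134$ & $234,145-235$ & $d235=1234$ and $(*)$
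\end{tabular}

\smallskip
{\normalsize Table 1: dimension five. Here $(*)$ means $d245=1235$, $d345=1245$.}
\end{center}

Contracting the fifth column with $x_5$, we find that $U/\CS$ is zero for $\fq_5$ and $\fq_6$. For $\fq_7$ and $\fq_{10}$ it has the basis $234=e_4\wedge de_5$.

Each remaining $\bF_p$-algebra $\fg$ is a central extension of some $\fq$ in Table 1, with $de_6=\omega$ closed and not exact on $\fq$. Suppose that a closed $3$-form has exact contraction $\lambda\omega+dg$ with $x_6$, where $g\in\fq^\vee$. Adding $d(e_6\wedge g)$, we may assume $dg=0$. So the classes with trivial residue at $x_6$, taken modulo $\CS(\fq)$, form the space
\[
S=H^3_\CE(\fq)/\bigl(\CS(\fq)+\omega\wedge H^1_\CE(\fq)\bigr)\ \oplus\ \bF_p\varepsilon .
\]
Here $\varepsilon=e_6\omega-\psi$ if $\omega\wedge\omega=d\psi$ on $\fq$, and the second summand is absent otherwise.

Table 2 gives a basis of $S$, read off from Table 1. The test ``$x_5$'' means that $x_5$ is central, so the contraction with it must be exact. The test $(i,j,k)$ means that the form must vanish on the commuting triple $x_i,x_j,x_k$. The fifth column is a basis of the subspace which passes the tests, and $r=\dim U(\fg)/\CS(\fg)$.

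\begin{center}\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|c|c|c|c|c}
$i$ & $\fq;\ \omega$ & basis of $S$ & tests & unramified & $r$\\\hline
11 & $\fq_4;\ 23$ & $145,234,235,\ \varepsilon=e_6\omega$ & $x_5$ & $234,235,\varepsilon$ & 0\\
12 & $\fq_2;\ 34$ & $135,145,235,245,\ \varepsilon=e_6\omega$ & $x_5$ & $\varepsilon$ & 0\\
13 & $\fq_2;\ 14+23$ & $135,145,235,245,\ \varepsilon=e_6\omega-2\cdot345$ & $x_5$ & $e_5\omega$ & 1\\
15 & $\fq_5;\ 13+\nu\cdot24$ & $135,145,235,245,125-345,\ \varepsilon=e_6\omega+\nu e_5de_5$ & $x_5$ & $e_5\omega,\varepsilon$ & 2\\
17 & $\fq_4;\ 24$ & $145,235,\ \varepsilon=e_6\omega$ & $x_5$ & $\varepsilon$ & 0\\
18 & $\fq_4;\ 14+23$ & $145,234,235,\ \varepsilon=e_6\omega+2\cdot245$ & $x_5$ & $234,e_5\omega$ & 2\\
19,20,21 & $\fq_7;\ 24+\mu\cdot13$ & $135,245,145-235,\ \varepsilon=e_6\omega+\mu e_5de_5$ & $x_5$ & $e_5\omega,\varepsilon$ & 0,1,2\\
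22 & $\fq_2;\ 15+34$ & $235,245$ & $(2,3,5),(2,4,5)$ & & 0\\
23 & $\fq_6;\ 14$ & $\varepsilon=e_6\omega$ & & $\varepsilon$ & 0\\
24 & $\fq_3;\ 15+23$ & $234,245,\ \varepsilon=e_6\omega+2\cdot345$ & $(2,4,5),(3,4,5)$ & $234$ & 1\\
27 & $\fq_3;\ 15+23+24$ & $234,245$ & $(x_2,x_3-x_4,x_5)$ & $234$ & 1\\
30 & $\fq_7;\ 15-34$ & $245,145-235$ & $(2,4,5)$ & $145-235$ & 1\\
31,32 & $\fq_4;\ 24+\mu\cdot35$ & $145$ & $(1,4,5)$ & & 0\\
33 & $\fq_4;\ 14+35$ & $145,234$ & $(2,3,4)$ & $145$ & 1\\
36 & $\fq_9;\ 15+23$ & $234,\ \varepsilon=e_6\omega-2\cdot245$ & $(2,4,5)$ & $234$ & 1\\
37 & $\fq_9;\ 25-34$ & & & & 0\\
38 & $\fq_{10};\ 15+24$ & $234,145-235,\ \varepsilon=e_6\omega-2\cdot345$ & $(3,4,5)$ & $234,145-235$ & 2\\
39 & $\fq_{10};\ 25-34$ & $145-235$ & & $145-235$ & 1\\
40,41 & $\fq_6;\ 14-\mu\cdot25$ & $\varepsilon=e_6\omega-2\mu\cdot345$ & $(3,4,5)$ & & 0
\end{tabular}

\smallskip
{\normalsize Table 2: dimension six. For $i=19,20,21$ take $\mu=1,0,\nu$ respectively.}
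\end{center}

Two points remain to justify the last column. First, in the rows with $r>0$, the forms in the fifth column are indeed unramified. The center is $\langle x_5,x_6\rangle$ if $x_5$ is listed as a test, and $\langle x_6\rangle$ otherwise. So all central contractions are exact. The forms are also combinations of the $e_i\wedge de_j$:
\begin{gather*}
234=e_4\omega\quad(i=18),\qquad 234=e_4\omega+e_5de_5\quad(i=24,27,36),\qquad 234=e_4de_5\quad(i=38),\\
145=e_5\omega\quad(i=33),\qquad 145-235=-2e_4\omega-e_5de_5\quad(i=30,38),\\
145-235=2e_3\omega+e_5de_5\quad(i=39).
\end{gather*}
Thus Step 1 applies.

Second, $\CS(\fg)$ is spanned by $\CS(\fq)$ and the forms $f\wedge df$ with $f=e_6+g$ and $(\omega+dg)^2=0$. Such a $g$ can exist only if $\varepsilon$ is present.
\begin{itemize}
\item For $i=12,17,23$, the form $f=e_6$ gives $\varepsilon$. For $i=11$, the forms $f=e_6,\ e_4+e_6,\ e_5+e_6$ give $\varepsilon,\ \varepsilon+2\cdot234,\ \varepsilon+2\cdot235$.
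\item For $i=13,18,24,36,38$ there is no solution. The coefficient of $1234$, $1234$, $1235$, $1235$, $1245$ respectively in $(\omega+dg)^2$ is $2$.
\item For $i=15,19,20,21$ put $\lambda=g(x_5)$, and put $\mu=\nu$ if $i=15$. Then $(\omega+dg)^2=2(\lambda^2-\mu)\cdot1234$. A solution gives the class $\varepsilon+2\lambda e_5\omega$ in $S$. These classes span a space of dimension $2,1,0$ for $\mu=1,0,\nu$.
\end{itemize}
This proves the values of $r$.

\medskip
Step 3. \emph{Invariant quadratic forms.} Let $\fg$ be a nilpotent $\bF_p$-algebra of dimension at most $6$. Let $B$ be an invariant symmetric form not in $S^2(\fg^{\rm ab})^\vee$. Modulo that subspace, $B$ is determined by the non-zero $3$-form $B([x,y],z)$. Let $\fm$ be the quotient of $\fg$ by the radical of $B$, with center $\fz$. The rank of the $3$-form is $\dim\fm/\fz=\dim[\fm,\fm]\le4$, hence it is $3$. So the bracket is injective on $\bigwedge^2(\fm/\fz)$. According as $\fm/\fz$ is abelian or not, $\fm$ is the algebra for $i=11$, or the product of $\fq_6$ and an abelian algebra.

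Among our representatives this happens only for $i=11$, and for $i=6,23,40,41$, where $\fm=\fq_6$ is the quotient by the fourth term of the lower central series. In these cases the $3$-form is a multiple of $123$, so $B$ is unique up to a scalar and $S^2(\fg^{\rm ab})^\vee$.

Define $L$ over $\bZ_p$ by the equations of $\fm$, and let $R=pL$. The form $B=e_3^2+2e_1e_5-2e_2e_4$ for $\fq_6$, resp.\ $B=e_1e_6-e_2e_5+e_3e_4$ for $i=11$, is invariant on $L$. The center of $L$ maps onto $\fz$, and a non-central $x\in\fm$ has centralizer $\bF_px+\fz$. By Lemma \ref{lkappa}(1), $p^{-2}B$ is an unramified class of $\fm$. Its pull-back to $\fg$ is unramified too, and $\sigma$ sends it to $B$.

By Lemma \ref{lCS} and Step 2, $\cH(\fg)\simeq\bZ/p\bZ$ for $i=6,11,23,40,41$. For the other $\bF_p$-algebras considered, $\cH(\fg)=U(\fg)/\CS(\fg)$.

\medskip
Step 4. \emph{The families $\Phi_{28},\Phi_{29},\Phi_{34},\Phi_{42},\Phi_{43}$.} Here $\fg$ has class at most $4$ and is a direct sum of three cyclic groups generated by $x,y,z$. Let $X,Y,Z$ be the dual basis of $\fg^\vee$, so that $X(x)=1/{\rm ord}(x)$. In each case $\fh_0=\langle px,py,z\rangle$ is abelian of index $p^2$. We show that $\cH(\fg)=0$.

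\smallskip
{\bf Case 1: $\Phi_{28},\Phi_{29}$.} We have $\fg=(\bZ/p^2\bZ)^3$ with $[y,x]=z$, $[z,x]=\mu py$, $[y,z]=pz$. By \eqref{ech}, $\ch(\fh_0,Z)$ is the $3$-form with value $\pm p^{-2}$ on $x\wedge y\wedge z$, so it generates $H^3_\CE(\fg)$. An invariant form satisfies $B(z,x)=B(z,y)=0$. Hence $B([y,z],x)=0$, and $B$ kills $[\fg,\fg]=\langle z,py\rangle$. So $B\in\langle X^2,pXY,pY^2\rangle$. The classes $\ch(\fg,X)$ and $\ch(\langle px,y,z\rangle,\lambda X+Y)$ map under $\sigma$ to generators of this group. Thus $H^4(\fg)=H^4_\pp(\fg)$.

\smallskip
{\bf Case 2: $\Phi_{42},\Phi_{43}$.} We have $\fg=L/p^2L$, where $[x,y]=z$, $[z,x]=py$, $[z,y]=\mu px$ in $L=\bZ_p^3$. Again $\ch(\fh_0,Z)$ generates $H^3_\CE(\fg)$. Invariance means
\[
B(z,x)=B(z,y)=pB(x,y)=0,\qquad B(z,z)=pB(y,y)=-\mu pB(x,x).
\]
So the invariant forms are spanned by $pS^2\langle X,Y\rangle$ and $\sigma(\kappa)$, where $\kappa=p^{-4}{\rm diag}(-1,\mu,\mu p)$ is invariant on $L$. Let $f\in\langle X,Y\rangle$ have order $p^2$. Then $\fh=\{u:f([z,u])=0\}$ has index $p$, and $f$ kills $[\fh,\fh]$. Hence $\sigma(H^4_\pp(\fg))$ contains $pS^2\langle X,Y\rangle$, and in particular $p\sigma(\kappa)$.

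So $H^4(\fg)/H^4_\pp(\fg)$ is generated by $\kappa$ and killed by $p$. By Lemma \ref{lkappa}(2), $[\kappa](px,py,z)=2\mu/p\ne0$. As $H^4_\pp(\fg)$ is unramified, $\cH(\fg)=0$.

\smallskip
{\bf Case 3: $\Phi_{34}$.} We have $\fg=L/\langle p^3x,p^2y,pz\rangle$, where $[y,x]=px$, $[y,z]=-pz$, $[z,x]=py$ in $L=\bZ_p^3$. Now $\bigwedge^3\fg$ has order $p$, and $\ch(\fh_0,Y)$ generates $H^3_\CE(\fg)$. The element $x$ acts by $X\mapsto Y\mapsto Z\mapsto0$. So the invariant forms lie in $\langle p^2X^2,\ Y^2-2XZ,\ Z^2\rangle$. The classes $\ch(\fh_0,X)$, $\ch(\langle x,y\rangle,Y)$, $\ch(\fg,Z)$ map to $p^2X^2$, $pY^2$, $Z^2$. The form $\kappa=p^{-4}(y^{*2}-2x^*z^*)$ is invariant on $L$, and $\sigma(\kappa)=Y^2-2XZ$. Since $[\kappa](px,py,z)=2/p\ne0$, we conclude as in Case 2.

\medskip
Step 5. \emph{The case $p=7$ and $i=36,37,38,39$.} Take $c=5$ and the lower central series. The weights of $x_1,\dots,x_6$ are $1,1,2,3,4,5$. Let $Q=\exp\fq$, which has class $4$.

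We first show that unramified classes of $G$ have weight at most $8$. The algebra $\gr\fg$ is the extension of $\fq_9$ by $\omega_0=15$ for $i=36,38$, and by $\omega_0=25-34$ for $i=37,39$. By Step 3, $H^4(\gr\fg)$ agrees with $H^3_\CE(\gr\fg)$ in weights above two. A class in the latter group comes from $H^3_\CE(\fq_9)$, or contracts with $x_6$ to a non-zero element of $H^2_\CE(\fq_9)=\langle23,15,25-34\rangle$ killed by $\omega_0$.

For $\omega_0=25-34$, Table 1 shows that no weight above $8$ occurs. For $\omega_0=15$ the group is spanned by $234$, $145$, $236-245$, $156$, of weights $6,8,8,10$. These are the leading terms of the closed forms
\[
234,\qquad 145\ \ (145-235\text{ if }i=38),\qquad 236-245,\qquad\varepsilon
\]
on $\fg$. So an unramified $\xi\in H^4(P_{10})$ matches a combination of these forms in $(5,10]$. Lemma \ref{lres} applies to $x_5$ and $x_6$. The residue at $x_6$ excludes $236-245$, and the triple in Table 2 excludes $\varepsilon$. Hence $\xi$ has weight at most $8$.

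Now use matching in $(2,8]$. The forms in the fifth column of Table 2 have weight at most $8$, and $H^4_\pp(\fg)$ is inflated from $\fq$ by Step 2. Lemmas \ref{lwt} and \ref{lres}, and the proof of Theorem \ref{tB} for $Q$, give an isomorphism
\[
E:=H^4_\nr(G)/\inf H^4_\pp(Q)\simeq\cH(\fg)
\]
which commutes with automorphisms. It remains to show that the subgroup $E'=H^4_\pp(G)/\inf H^4_\pp(Q)$ is zero. For $i=37$ we already have $E=0$.

For $i=36,38,39$, grade $\fg$ by giving $x_1,\dots,x_6$ the degrees $(1,3,4,5,6,7)$, $(1,2,3,4,5,6)$, $(1,2,3,4,5,7)$ respectively. Then $\bF_7^\times$ acts on $E$ by characters of degrees $\{12\}$, $\{9,10\}$, $\{10\}$. We show that it acts on $E'$ with degree $2\deg x_6=14,12,14$. These differ modulo $6$ from the degrees of $E$, so $E'=0$.

For a representation $\rho$ put $s_2(\rho)=c_1(\rho)^2-2c_2(\rho)$. This is additive in $\rho$. For $p$-groups with $p\ge5$ it commutes with induction, by the Riemann--Roch formula of Evens and Kahn \cite{EK}. Irreducible representations of $p$-groups are monomial. So $E'$ is spanned by the $s_2(\rho)$ with $\rho$ irreducible and non-trivial on $x_6$.

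For $i=36,38$, such a $\rho$ is induced from the abelian normal subgroup $M=\langle x_3,\dots,x_6\rangle$, because a character of $M$ which is non-trivial on $x_6$ has stabilizer $M$. So corestriction maps the coinvariants of $S^2M^\vee/S^2\langle e_3,e_4,e_5\rangle$ onto $E'$. This module is a single Jordan block for $x_1$, generated by $e_6^2$. The claim follows.

For $i=39$, the subgroup $\langle x_2,\dots,x_6\rangle$ has only one irreducible representation with a given non-trivial central character. It has degree $49$ and is induced from $\langle x_4,x_5,x_6\rangle$. So $\rho$ is determined by its central character up to a twist by a linear character, and such a twist changes $s_2(\rho)$ by an element of $D(G)$. The element $t\in\bF_7^\times$ raises the central character to the power $t^7$. So does a Galois conjugation, which multiplies $s_2(\rho)$ by $t^{14}$. This proves the claim and completes the proof of Theorem \ref{tA}.\qed

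\end{document}
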